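\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Higher-Order Characteristic Numbers]
{Recursive Formulas for the Higher-Order\\ Characteristic Numbers of Rational Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\pp}{{\mathbf P^2}}
\newcommand{\pl}{{\mathbf P^1}}
\newcommand{\bp}{\mathbf P}
\newcommand{\cc}{\mathbf C}
\newcommand{\q}{\mathbf Q}
\newcommand{\hd}{\check h}
\newcommand{\sF}{\mathsf F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\ev}{\varepsilon}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
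\begin{abstract}
We give a recursion for the number of rational plane curves of any degree having contacts of arbitrary orders with any number of general lines, and branches of arbitrary multiplicities at any number of general points. It takes place in the equivariant Chow ring of a space of complete collineations. As a consequence we count the rational curves having triple contact with any number of given curves.
\end{abstract}
\maketitle

\section{Introduction}

Kontsevich's formula \cite{KM} counts rational plane curves through points. Pandharipande \cite{Pan} added tangent lines. Ernstr\"om and Kennedy \cite{EK} added flags and a cusp, and proposed going on to tangency of higher order. With Colley they reached the second order \cite{CEK}, for curves of degree $d$ through at least $3d-3$ points. They left open the count with two triple contacts, and described obstacles to carrying their method to higher orders.

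In this paper we treat contact with lines in all orders. Say that a branch has \emph{type} $(a,s)$ if it has multiplicity $a$ and meets its tangent line with multiplicity $s$. We consider the following conditions, each with a \emph{cost} $\pi$:
$$
\begin{array}{lll}
\sL_s: & \text{a branch of type $(1,s)$ with a given tangent line;} & \pi=s-1,\\
\sP_a: & \text{a branch of type $(a,a+1)$ at a given point;} & \pi=2a-1,\\
\sF_{a,s}: & \text{a branch of type $(a,s)$ with given point and tangent,} & \\
& \text{where $a=1$ or $s=a+1$;} & \pi=a+s-1.
\end{array}
$$
For any list $\mathsf C_1,\dots,\mathsf C_m$ of such conditions, in general position and of total cost $3d-1$, we compute
\begin{align*}
N_d(\mathsf C_1\cdots\mathsf C_m)=&\text{ the number of rational plane curves of degree $d$ with $m$ distinct}\\
&\text{ marked branches, the $i$th of which satisfies $\mathsf C_i$.}
\end{align*}
There is no restriction on $d$, on the orders, or on the number of conditions of each kind. The numbers $N_d(a,b,c)$ of \cite{EK} are $N_d(\sP_1^a\sL_2^b\sF_{1,2}^c)$. Our formula (Theorem~\ref{main}) also yields the number of rational curves having triple contact with any number of arbitrary curves (Corollary~\ref{triple}).

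The difficulty in higher order comes from multiple covers of lines. No rational cubic has four flexes. Nevertheless, given four lines, the triple cover of a diagonal of the quadrilateral, totally ramified over its two vertices, meets each line in a single point of multiplicity three. For larger orders such covers appear as components of reducible solutions. The lines being covered then meet in new points, which span further troublesome lines.

We deal with all of these lines at once by working on the space of complete collineations, where a cover of a line remembers a normal direction. We attach to each nonempty set $A$ of conditions an equivariant class $\Theta_A$, which corrects for the collision of the corresponding marked points. These classes satisfy
$$
\Theta_A=-\Big[\sum_{\Pi}\hbar^{1-|\Pi|}\prod_{B\in\Pi}\Theta_B\Big]_+,
$$
where $\Pi$ runs over the partitions of $A$ into at least two blocks and $[\;]_+$ is an explicit polynomial division. The proof does not classify boundary divisors. It rests on a numerical inequality that excludes degenerate solutions.

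The paper is arranged as follows. In \S\ref{s:coll} we recall complete collineations, and in \S\ref{s:char} we show that the characteristic numbers are transverse intersection numbers. In \S\ref{s:deg} we prove the inequality. In \S\ref{s:pot} we define the classes $\Theta_A$ and represent them by complexes of vector bundles with controlled support. In \S\ref{s:rec} we derive the formulas and work an example. We do not treat higher genus, cusps at unassigned points, or contact of order four or more with curves other than lines.

First-order conditions were treated through descendants in \cite{GKP}. Kock \cite{Kock} allowed one triple contact in addition. Contacts of arbitrary order with a single line or hypersurface are covered by \cite{CH} and \cite{Gat}; see also \cite{BCMP}. McDuff and Siegel \cite{MS} treat contact at assigned points with generic local divisors. Several of our tools are borrowed. Lian \cite{Lian} used complete collineations to count maps from a fixed pointed curve. The form of the recursion is that of a mirror transformation \cite{Giv}, \cite{BK}, \cite{CFK}. The degree bound defining $[\;]_+$ resembles the one for stable envelopes \cite{MO}, and the complexes of \S\ref{s:pot} are modeled on factorization algebras \cite{BD}.

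\section{Complete collineations}\label{s:coll}

We work over $\cc$, and Chow groups have rational coefficients. Let $I$ be the variety of point-line flags in $\pp$, with hyperplane classes $h$ and $\hd$. Thus $h^3=\hd^3=0$, $h^2+\hd^2=h\hd$, and $\int_Ih^2\hd=1$.

Fix $d\geq2$, and let $U_d$ be the space of polynomials in $t$ of degree at most $d$. A nondegenerate parametrized curve is a tensor $f\in\cc^3\otimes U_d$ of rank three, up to scalar; base points are allowed. Let $K$ be the closure of the set of triples $([f],[\wedge^2f],[\wedge^3f])$. This is the space of \emph{complete collineations} \cite{Vai}. It is smooth and projective of dimension $3d+2$, with commuting actions of $PGL_3$ and $SL_2$.

Each $\kappa\in K$ is obtained from a tensor
$$
v_0\otimes g_0+u_1v_1\otimes g_1+u_1u_2v_2\otimes g_2
$$
by specializing $(u_1,u_2)$, and it determines the net $V=\langle g_0,g_1,g_2\rangle$. If $u_1=0$, it also determines $V_1=\langle g_0\rangle$ and the point $[v_0]$. If $u_2=0$, it determines $V_2=\langle g_0,g_1\rangle$ and the line $\langle v_0,v_1\rangle$. So there are four \emph{kinds} of $\kappa$: \emph{nondegenerate}, \emph{over a point} (only $u_1=0$), \emph{over a line} (only $u_2=0$), and \emph{over a flag} ($u_1=u_2=0$).

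A \emph{sequence} is a triple $\mu=(\mu_0,\mu_1,\mu_2)$ of distinct integers in $[0,d]$. We put
$$
\bar\mu=(d-\mu_0,d-\mu_1,d-\mu_2),\qquad |\mu|=3\mu_0+2\mu_1+\mu_2,
$$
and call $(a,s)=(\mu_1-\mu_0,\mu_2-\mu_0)$ the \emph{type} of $\mu$. The torus $T\subset SL_2$ which rescales $t$ has one fixed component $F_\mu\cong I$ for each sequence. It consists of the collineations over a flag with $g_j=t^{\mu_j}$. We write fixed points as pairs $(\mu,\phi)$ with $\phi\in I$, and put $\overline{(\mu,\phi)}=(\bar\mu,\phi)$.

Let $\kappa^-$ and $\kappa^+$ be the limits of $\kappa$ under the substitution $t\mapsto ct$, as $c\to0$ and as $c\to\infty$. For $p\in\pl$, move $p$ to $0$ and put $\ev(\kappa,p)=\kappa^-$. This is well defined, and $\ev(\kappa,\infty)=\overline{\kappa^+}$. If $\ev(\kappa,p)=(\mu,\phi)$, then:
\begin{itemize}
\item $\mu_0,\mu_1,\mu_2$ are the vanishing orders of $V$ at $p$.
\item If $u_1=0$, then $\mu_0$ is the order of $V_1$, and the point of $\phi$ is $[v_0]$. Otherwise $\mu_0<\mu_1$.
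\item If $u_2=0$, then $\mu_0,\mu_1$ are the orders of $V_2$, and the line of $\phi$ is $\langle v_0,v_1\rangle$. Otherwise $\mu_1<\mu_2$.
\item If $\kappa$ is nondegenerate, then $\phi$ is the point and tangent of the branch at $p$.
\end{itemize}
If $\kappa^-\in F_\mu$ and $\kappa^+\in F_\nu$, then $|\mu|\le|\nu|$, with equality only if $\kappa$ is fixed.

Let $\preceq$ be the partial order on fixed points generated by the relations $\kappa^-\preceq\kappa^+$. A limit of closures of $T$-orbits is a chain of closures of orbits \cite{BS}. We use three consequences of this, for any sequence $\kappa_n\to\kappa$.
\begin{enumerate}
\item[(L1)] The relation $\preceq$ is closed.
\item[(L2)] We have $\lim\kappa_n^-\preceq\kappa^-$ and $\kappa^+\preceq\lim\kappa_n^+$, whenever the limits exist.
\item[(L3)] If $c_n\to0$ and $\kappa_n(c_nt)\to\kappa'$, then $(\kappa')^+\preceq\kappa^-$.
\end{enumerate}

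\section{Characteristic numbers}\label{s:char}

We name the six Schubert varieties of $I$ by \emph{labels}. The labels $\sF$, $\sP$, $\sL$ stand for a single flag, the flags with a given point, and the flags with a given line. Their classes are $h^2\hd$, $h^2$, $\hd^2$. The dual labels $\sF^*$, $\sP^*$, $\sL^*$ have classes $1$, $\hd$, $h$, and we put $w^{**}=w$.

The condition $\mathsf C_i$ consists of a sequence $\mu^i=(0,a_i,s_i)$ and a general Schubert variety $X_i$ with label $\sF$, $\sP$ or $\sL$. We assume that $s_i\le d$, since otherwise there is nothing to count. We also assume that $\sum\pi_i=3d-1$. The locus
$$
C_i^\circ=\{(\kappa,p)\in K\times\pl:\ \ev(\kappa,p)\in\{\mu^i\}\times X_i\}
$$
is smooth of codimension $\pi_i+1$. Let $C_i$ be its closure. A \emph{solution} is a nondegenerate $\kappa$ with distinct points $p_1,\dots,p_m$ such that $(\kappa,p_i)\in C_i^\circ$ for all $i$.

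\begin{prop}\label{count}
Fix types $0<a_j<s_j$ and labels $w_j$, and put $c_j=a_j+s_j-4+\codim w_j$. Consider nondegenerate tensors in $\cc^3\otimes U_e$, together with distinct points $p_j$ at which the sequence is $(0,a_j,s_j)$ and the flag lies on a general Schubert variety with label $w_j$. Modulo $PGL_2$, they form a set of dimension at most $3e-1-\sum c_j$.
\end{prop}

\begin{proof}
For any distinct points $p_j$, the nets in $U_e$ with these vanishing orders form a set of dimension at most $3(e-2)-\sum(a_j+s_j-3)$, by \cite[Theorem 2.3]{EH}. Add $8$ for the choice of a basis and $1$ for each point. Subtract $3$, since $PGL_2$ acts with finite stabilizers. Then apply Kleiman's theorem \cite{Kle} to the map to the product of copies of $I$.
\end{proof}

\begin{thm}\label{trans}
Modulo $PGL_2$ there are finitely many solutions. Each is a map of degree $d$, birational onto its image. If $m\le2$ there are none. If $m\geq3$, then the $C_i$ meet transversally at each solution, inside the locus $(p_1,p_2,p_3)=(0,1,\infty)$ of $K\times(\pl)^m$.
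\end{thm}

\begin{proof}
For each of our conditions $c_i=\pi_i$. So Proposition~\ref{count} gives finiteness, and it excludes base points and unmarked ramification points. A multiple cover would be ramified at some point, and there $a$ and $s$ would have a common factor. This does not happen at the marked points, so the map is birational. If $m\le2$, the conditions are fixed by a two-dimensional torus, which preserves no nonlinear irreducible curve.

Let $(\dot f,\dot p_i)$ be tangent to all the $C_i$. Choose affine coordinates $(x,y)$ adapted to the flag at $p_i$ and a local parameter $t$ at $p_i$. Put $(\xi,\eta)=(\dot x,\dot y)+\dot p_i(x',y')$. Then:
\begin{itemize}
\item for $\sL_s$, we have $\eta=O(t^s)$;
\item for $\sP_a$, we have $\xi,\eta=O(t^a)$;
\item for $\sF_{a,s}$, we have $\xi=O(t^a)$ and $\eta=O(t^s)$.
\end{itemize}
In each case $x'\eta-y'\xi$ vanishes to order at least $\pi_i$. This is the local expression of $\det(f,f',\dot f)$, a section of $\OO(3d-2)$, which is therefore zero. Thus $\dot f=df(\theta)$ for a rational vector field $\theta$, regular away from the $p_i$. The same estimates show that $\theta+\dot p_i$ vanishes at $p_i$. So $\theta$ is regular and has three zeros, and the tangent vector is zero.
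\end{proof}

The number of solutions modulo $PGL_2$ is thus $N_d(\mathsf C_1\cdots\mathsf C_m)$.

\section{Degenerate solutions}\label{s:deg}

For a type $(a,s)$, let $\tau_0<\tau_1$ be the numbers $0,a$, and let $\sigma_0<\sigma_1<\sigma_2$ be the numbers $0,a,s$. Call the type \emph{increasing} if $0<a<s$, and \emph{decreasing} if $s<a<0$. For each label $w$, Table 4.1 defines an integer $\lambda_w$ and declares certain increasing types \emph{principal}. A type $(a,s)$ is \emph{coprincipal} for $w$ if $(-a,-s)$ is principal for $w^*$.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$w$ & $\lambda_w$ & principal & coprincipal\\ \hline
$\sF$ & $\tau_1+\sigma_2$ & all increasing & none\\
$\sP$ & $\tau_1+\max(0,\sigma_1)$ & $(a,a+1)$ & none\\
$\sL$ & $\tau_0+\sigma_2$ & $(1,s)$ & $(-1,-2)$\\
$\sL^*$ & $\tau_1+\sigma_0$ & $(1,2)$ & decreasing, $a=-1$\\
$\sP^*$ & $\tau_0+\min(0,\sigma_1)$ & none & decreasing, $s=a-1$\\
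$\sF^*$ & $\tau_0+\sigma_0$ & none & all decreasing\\ \hline
\end{tabular}

\smallskip
{\bf Table 4.1} Weights of labeled types.
\end{center}

\medskip
Define $\Phi_w(\mu)$ to be $\lambda_w-2$ if the type of $\mu$ is principal, $\lambda_w$ if it is coprincipal, and $\lambda_w-1$ otherwise. Then
\begin{equation}\label{dual}
\Phi_w(\mu)+\Phi_{w^*}(\bar\mu)=-2.
\end{equation}
Each of our conditions is principal and has cost $\pi=\Phi+1$.

A \emph{vertex} is a point $\kappa\in K$ together with at least two distinct points of $\pl$. It is \emph{trivial} if there are exactly two points and their sequences are $\mu$ and $\bar\mu$. In that case $\kappa$ is fixed by the torus fixing the two points.

\begin{prop}\label{vertex}
Fix a kind, sequences $\nu^j$ and labels $w_j$. Suppose that, for general Schubert varieties with these labels, there is a nontrivial vertex of this kind whose $j$th point has sequence $\nu^j$ and has its flag on the $j$th variety. Designate as \emph{ends} some of the indices $j$ for which $(\nu^j,w_j)$ is one of the conditions $\sL_s$, $\sP_a$, $\sF_{a,s}$. Then
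$$
\sum_j\big(3\nu^j_0+\Phi_{w_j}(\nu^j)\big)+\#\{\text{ends}\}\le3d-2,
$$
unless the vertex is nondegenerate and every point is an end.
\end{prop}

\begin{proof}
Put $e=d-\sum\nu_0^j\geq0$. Write $\lambda_j$ and $\Phi_j$ for the weights at $p_j$, and put $\Psi=\sum\Phi_j+\#\{\text{ends}\}$. We must show that $\Psi\le3e-2$.

Let $\ord_j$ denote the order at $p_j$ minus $\nu^j_0$. For nonzero $g\in V$, and for a pencil in $V$ with orders $o_j<o'_j$ in this normalization, we have
\begin{equation}\label{wron}
\sum_j\ord_jg\le e,\qquad \sum_j(o_j+o_j'-1)\le2e-2.
\end{equation}
The second inequality comes from the Wronskian. Requiring $\ord_jg\geq\sigma_\beta$ imposes $\beta$ linear conditions on $g$.

\smallskip
(1) \emph{The vertex is nondegenerate.} All types are increasing. Divide $f$ by its base factors at the $p_j$, and forget the points with $c_j<0$. Proposition~\ref{count} gives $\sum\max(c_j,0)\le3e-1$. From the table, $\lambda_j-1\le\max(c_j,0)$, with equality exactly for the principal types. Hence $\Phi_j\le\max(c_j,0)-1$, and the claim follows as soon as one point is not an end.

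\smallskip
(2) \emph{The vertex is over a line.} Here every $a_j>0$. No type is coprincipal, so $\Psi\le\sum(\lambda_j-1)$.

The label $w_j$ imposes $\beta_j$ conditions on the common line, where $\beta_j=2$ for $\sF,\sL$, $\beta_j=1$ for $\sP,\sP^*$, and $\beta_j=0$ otherwise. So $\sum\beta_j\le2$, and some nonzero $g\in V$ has $\ord_jg\geq\sigma_{\beta_j}$ for all $j$. From the table, $\lambda_j\le a_j+\sigma_{\beta_j}$. Now apply (\ref{wron}) to $g$ and to $V_2$, and add.

\smallskip
(3) \emph{The vertex is over a point.} Here $a_j<s_j$, so $\tau_0=\sigma_0$, and again $\Psi\le\sum(\lambda_j-1)$.

The label imposes $\alpha_j$ conditions on the common point, where $\alpha_j=2$ for $\sF,\sP$, $\alpha_j=1$ for $\sL,\sL^*$, and $\alpha_j=0$ otherwise. Since $\sum\alpha_j\le2$, there is a pencil for which $o_j+o'_j$ is at least $\sigma_0+\sigma_1$, $\sigma_0+\sigma_2$ or $\sigma_1+\sigma_2$, according as $\alpha_j=0$, $1$ or $2$.

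This lower bound is at least $\lambda_j$, except when $\alpha_j=2$ and $a_j<s_j<0$. If there is no such exception, (\ref{wron}) applies. If there is one, then $\lambda_j=0$ there, and the other labels are $\sP^*$ or $\sF^*$, which have $\lambda\le0$. There are at least two points, so $\Psi\le-2$.

\smallskip
(4) \emph{The vertex is over a flag.} The product of the Schubert classes must be nonzero. If all labels are $\sL^*$, $\sP^*$ or $\sF^*$, then the table gives $\Phi_j\le a_j-1$, and we apply (\ref{wron}) to $V_2$.

Otherwise one point, say $p_1$, has label $\sF$, $\sP$ or $\sL$. The other labels are $\sF^*$, except that one point $p_2$ may have label $\sP^*$ when $w_1=\sP$, or label $\sL^*$ when $w_1=\sL$.

Let $g_0$ span $V_1$, so that $\ord_jg_0=0$ for all $j$. Call nonzero elements $g\in V_2$, $g'\in V$ a \emph{good pair} if $\ord_jg+\ord_jg'\geq\lambda_j$ for all $j$. Good pairs exist:
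\begin{itemize}
\item For $w_1=\sF$, take $\ord_1g=\tau_1$ and $\ord_1g'=\sigma_2$.
\item For $w_1=\sP$ and $a_1<0$, take $g=g'=g_0$.
\item For $w_1=\sP$ and $a_1>0$, take $\ord_1g=a_1$, and take $g'$ of order at least $\sigma_1$ at both $p_1$ and $p_2$.
\item For $w_1=\sL$, take $\ord_1g'=\sigma_2$, and take $\ord_2g=\tau_1$ if $p_2$ is present.
\end{itemize}
Hence $\sum\lambda_j\le2e$. We have $\Psi=\sum\lambda_j-n$, where $n$ is the number of points that are not coprincipal plus the number of principal points that are not ends.

Suppose that the claim fails. We show first that $n\geq1$. This is clear unless $p_1$ is coprincipal, that is, has label $\sL$ and type $(-1,-2)$. In that case there are no ends, and $\Phi_j\le-1$ at $p_1$ and at every point labeled $\sF^*$. So $p_2$ is present and $\Phi_2\geq0$. This forces $a_2>0$ and $(a_2,s_2)\neq(1,2)$, and $p_2$ is not coprincipal.

Failure therefore means that $e=0$, $n=1$ and $\sum\lambda_j=0$. Then, for \emph{every} good pair, all the inequalities defining it are equalities, and $\sum\ord_jg=\sum\ord_jg'=0$. All points but one are coprincipal. Note also that if there are just two points, one of increasing type $(a,s)$ and one of decreasing type $(-a',-s')$, then (\ref{wron}) gives
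\begin{equation}\label{two}
a\le a',\qquad s\le s',
\end{equation}
and equality in both makes the vertex trivial.

Let $w_1=\sF$. Equality at the other points, which are decreasing, forces $g\notin V_1$ and $g'\notin V_2$. So $p_1$ is increasing, and it is an end because $n=1$. Moreover $a_1=\sum_{j>1}|a_j|$ and $s_1=\sum_{j>1}|s_j|$. As $a_1=1$ or $s_1=a_1+1$, there is only one other point. The vertex is trivial, a contradiction.

Let $w_1=\sP$. The pair $(g_0,g_0)$ does not give equality at a decreasing point, so $a_1>0$. Then $(g,g)$ is a good pair when $\ord_1g=a_1$. Equality for this pair excludes the label $\sF^*$, makes $p_1$ increasing, and gives $p_2$ the type $(-a_1,-a_1-1)$. By (\ref{two}) the vertex is trivial.

Let $w_1=\sL$, with $p_1$ not coprincipal. We may take $g=g_0$. Equality excludes the label $\sF^*$ and gives $a_1>0$. Then $p_2$ has a type $(-1,-s')$ and $\ord_2g'=-s'$. So $g'\notin V_2$, which makes $p_1$ increasing with $s_1=s'$. By (\ref{two}) the vertex is trivial.

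Finally let $w_1=\sL$, with $p_1$ coprincipal. We may take $g'=g_0$. Equality excludes the label $\sF^*$ and gives $s_2>0$. Applying (\ref{wron}) to $g$ gives $a_2=1$. Thus $p_2$ is increasing, and (\ref{two}) gives $s_2=2$. This type was excluded above.
\end{proof}

We now allow vertices to be assembled into trees. Define subsets $Y_A$ of the fixed locus, for nonempty $A\subset\{1,\dots,m\}$, to be the smallest ones with these two properties:
\begin{enumerate}
\item[(a)] $\{\mu^i\}\times X_i\subset Y_{\{i\}}$.
\item[(b)] If $A=B_1\sqcup\dots\sqcup B_k$ with $k\geq1$, and $(\kappa;p_0,\dots,p_k)$ is a vertex with $\ev(\kappa,p_j)\in Y_{B_j}$ for all $j\geq1$, then $\overline{\ev(\kappa,p_0)}\in Y_A$.
\end{enumerate}
The case $k=1$ of (b) says that $Y_A$ is closed upward under $\preceq$. A nontrivial step of this sort increases $|\mu|$. So the construction is finite, and $Y_A$ is constructible. Put $Y_{A,\mu}=Y_A\cap F_\mu\subset I$.

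Let $M_A=K\times(\pl)^A$. A \emph{cluster} of a point of $M_A$ is a maximal set $B\subset A$ of indices whose points coincide. Let $S_A\subset M_A$ be the locus where $\ev(\kappa,p)\in Y_B$ for every cluster $B$, with $p$ its position.

\begin{prop}\label{closed}
The sets $Y_A$ and $S_A$ are closed.
\end{prop}

\begin{proof}
We use the classical topology and induction on $|A|$, passing to subsequences freely. By induction, a limit of points of $S_A$ lies in $S_A$ if it has at least two clusters.

Each element of $Y_A$ is $\succeq$ an element produced by (a), or by (b) with $k\geq2$. By (L1), it suffices to show that limits of such elements lie in $Y_A$. For (a) this is clear. For (b), normalize the vertices so that $p_0=\infty$, $p_1=0$ and $\max_{j\geq1}|p_j|=1$. The limit is a point of $S_A$ with at least two clusters, none at $\infty$. Its collineation $\kappa$ therefore has $\kappa^+\in Y_A$, and (L2) applies. So $Y_A$ is closed.

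It remains to consider a sequence in $S_A$ with $\kappa_n\to\kappa$ and all points tending to $0$. We may assume that one of the points is always $0$. If they all are, then $\kappa^-\in Y_A$ by (L2). If not, rescale so that the largest has absolute value $1$. The limit $\kappa'$ of the rescaled sequence has $(\kappa')^+\in Y_A$ as before, and (L3) gives $\kappa^-\in Y_A$.
\end{proof}

\begin{thm}\label{nobound}
Let $A=\{1,\dots,m\}$ with $m\geq3$. Every point of $S_A$ at which $p_1,p_2,p_3$ are distinct is a solution.
\end{thm}

\begin{proof}
Say that $w$ is a label of a closed set $Y\subset I$ if the Schubert class of $w$ occurs in the class of some component of $Y$. Put $\pi_B=\sum_{i\in B}\pi_i$. We claim that
\begin{equation}\label{bound}
\pi_B\le3\mu_0+\Phi_w(\mu)\qquad\text{for every label $w$ of $Y_{B,\mu}$,}
\end{equation}
unless $B=\{i\}$ and $\mu=\mu^i$. In that excepted case $Y_{B,\mu}=X_i$ and $\pi_i=\Phi_w(\mu)+1$.

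We first explain how to pass to Schubert varieties. Fix a kind and sequences. The tuples of flags of the vertices with these data form a constructible subset $Z$ of a power of $I$. For disjoint sets $B_j$, the $Y_{B_j}$ depend equivariantly on disjoint sets of general conditions, so they are in general position with respect to one another. Suppose that $Z$ meets a product of such sets and general Schubert varieties. By Kleiman's theorem, some component of $\overline Z$ has nonzero product with the classes of components of the factors. Expand these in Schubert classes and apply Kleiman's theorem again. We find that $Z$ still meets the product when each factor is replaced by a general Schubert variety carrying a suitable one of its labels.

We prove (\ref{bound}) by induction on $|B|$, and then on $|\mu|$. Take a component of $Y_{B,\mu}$ in whose class $w$ occurs. A dense subset of it is produced by (b), from nontrivial vertices with a fixed kind, partition $B_1,\dots,B_k$ and sequences $\nu^0=\bar\mu,\nu^1,\dots,\nu^k$. A general Schubert variety with label $w^*$ meets this dense subset. So Proposition~\ref{vertex} applies, with $w_0=w^*$ and with suitable labels $w_j$ of the sets $Y_{B_j,\nu^j}$. Take as ends the $j\geq1$ that are in the excepted case. The point $p_0$ is not an end, so the inductive hypothesis gives
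$$
\pi_B\le3d-2-3(d-\mu_0)-\Phi_{w^*}(\bar\mu).
$$
By (\ref{dual}) this is (\ref{bound}).

Now take a point of $S_A$ with at least three clusters. Its clusters define a nontrivial vertex. Since $\pi_A=3d-1$, the inequality (\ref{bound}) shows that we are in the exceptional case of Proposition~\ref{vertex}. So $\kappa$ is nondegenerate, and every cluster is a single point $p_i$ with sequence $\mu^i$ and flag on $X_i$.
\end{proof}

\section{Potentials}\label{s:pot}

Let $R=A_T^*(K)$, which we identify with $A^*_{SL_2}(K\times\pl)$. Let $\hbar$ be the weight of the tangent line to $\pl$ at $0$. Restriction to the $F_\mu$ embeds $R$ in $\prod_\mu A^*(I)[\hbar]$, and we write $\alpha_\mu$ for the components of $\alpha$.

The divisors $u_1=0$ and $u_2=0$ restrict to
$$
u_1(\mu)=2h-\hd+(\mu_0-\mu_1)\hbar,\qquad u_2(\mu)=2\hd-h+(\mu_1-\mu_2)\hbar.
$$
The remaining normal directions to $F_\mu$ add a multiple of $t^k$ to $g_j$. So the Euler class of the normal bundle is
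$$
E_\mu=u_1(\mu)\,u_2(\mu)\prod_{j=0}^2\ \prod_{\substack{0\le k\le d\\ k\ne\mu_0,\dots,\mu_j}}(\mu_j-k)\hbar .
$$
Let $E^+_\mu$ be the product of those factors in which $\hbar$ has positive coefficient, and let $n_\mu$ be their number.

For a subvariety $Z\subset I$, let $W(\mu,Z)$ be the closure of $\{\kappa:\kappa^-\in\{\mu\}\times Z\}$. It is invariant under the stabilizer of $0$ in $SL_2$. Its class restricts to $[Z]E_\mu^+$ on $F_\mu$, and it is disjoint from every other $F_\nu$ with $|\nu|\le|\mu|$. These classes span $R$ over $\q[\hbar]$, by the Bia\l ynicki-Birula decomposition \cite{Bri}.

\begin{prop}\label{div}
For each $\alpha\in\prod_\mu A^*(I)[\hbar,\hbar^{-1}]$ there is a unique $[\alpha]_+\in R$ such that every component of $\alpha-[\alpha]_+$ has degree less than $n_\mu$ in $\hbar$. If the coefficients of each $\alpha_\mu$ are supported on $Y_{A,\mu}$, then $[\alpha]_+$ is a rational combination of classes $\hbar^j[W(\mu,Z)]$ with $Z\subset Y_{A,\mu}$.
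\end{prop}

\begin{proof}
Go through the sequences in order of increasing $|\mu|$. At each one, divide the current $\alpha_\mu$ by $E^+_\mu$, whose leading coefficient is a nonzero constant. Subtract from $\alpha$ the combination of classes $\hbar^j[W(\mu,Z)]$ which corresponds to the quotient. Earlier components are unchanged.

If $Z\subset Y_{A,\mu}$, then $W(\mu,Z)$ meets the fixed locus inside $Y_A$, by Proposition~\ref{closed}. So the support condition persists through the process.

For uniqueness, note that the first nonzero component of a nonzero element of $R$ is a multiple of $E^+_\mu$.
\end{proof}

The operation $[\;]_+$ is $\q$-linear, preserves degrees, and is the identity on $R$.

To carry it out in practice we may use any basis with the same triangularity. Here is an explicit one. For $\mu_0>\mu_1>\mu_2$ put
$$
\mathfrak S_\mu(y_0,y_1,y_2)=\prod_{j=0}^2\prod_{k=0}^{\mu_j-1}(y_j-k\hbar).
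$$
If $\mu_{j-1}>\mu_j$, the polynomial of the sequence with these two entries exchanged is the divided difference of $\mathfrak S_\mu$ with respect to $y_{j-1},y_j$. For $\gamma$ among the monomials $1,h,\hd,h^2,\hd^2,h^2\hd$, define
\begin{equation}\label{basis}
(\Sigma_{\mu,\gamma})_\nu=\gamma\big(h+(\nu_0-\mu_0)\hbar,\ \hd+(\nu_0+\nu_1-\mu_0-\mu_1)\hbar\big)\ \mathfrak S_\mu(\nu\hbar)\prod_{\mu_{j-1}>\mu_j}u_j(\nu).
\end{equation}
This is a class on $K$. The arguments of $\gamma$ are the hyperplane classes of $[f]$ and $[\wedge^2f]$, shifted by multiples of $\hbar$. The intersection of the indicated divisors maps to a partial flag variety of $U_d$, on which $\mathfrak S_\mu$ is an equivariant Schubert class \cite{Ful}. The component at $\mu$ is $\gamma E_\mu^+$, and the other components with $|\nu|\le|\mu|$ vanish.

Let $\alpha^i$ have component $[X_i]E^+_{\mu^i}$ at $\mu^i$, and zero elsewhere. Define
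\begin{equation}\label{rec}
\Theta_{\{i\}}=[\alpha^i]_+,\qquad
\Theta_A=-\Big[\sum_{|\Pi|\geq2}\hbar^{1-|\Pi|}\prod_{B\in\Pi}\Theta_B\Big]_+\quad(|A|\geq2),
\end{equation}
where $\Pi$ runs over partitions of $A$. Then $\Theta_A$ is homogeneous of degree $\pi_A+1$. Equivalently, introduce variables with $z_i^2=0$ and form the \emph{potential} $\Theta=\sum_A\Theta_A\prod_{i\in A}z_i$. It is the unique one satisfying
$$
\Big[\hbar\big(\exp(\Theta/\hbar)-1\big)-\sum_iz_i\alpha^i\Big]_+=0.
$$

We next realize these classes geometrically. A \emph{complex} will mean a bounded complex of $SL_2$-equivariant vector bundles. Every bounded complex of equivariant coherent sheaves on $M_A$ has such a resolution. We use the equivariant Chern character and Riemann--Roch theorem \cite{EG}. Let $\iota_B$ be the inclusion in $M_B$ of the small diagonal $\Delta_B\cong K\times\pl$.

Suppose that we have complexes $\calG_B$ on $M_B$ for all nonempty $B\subset A$. Form the graded bundle
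$$
\calF_A=\bigoplus_\Pi\ \bigotimes_{B\in\Pi}\calG_B ,
$$
and let $\calF'_A$ be the sum of the terms with $|\Pi|\geq2$. We give these differentials inductively. The Leibniz rule extends the differentials of the $\calF_B$, $B\subsetneq A$, to one on $\calF'_A$. A chain map $\delta_A\colon\calG_A[-1]\to\calF'_A$ then makes $\calF_A$ a complex, namely the cone of $\delta_A$.

\begin{prop}\label{cx}
There are positive integers $r_i$, complexes $\calG_A$ and maps $\delta_A$ with the following properties, where $r_A=\prod_{i\in A}r_i$.
\begin{enumerate}
\item Near $C_i^\circ$, the complex $\calG_{\{i\}}$ is a resolution of $\OO_{C_i}^{\oplus r_i}$.
\item If $|A|\geq2$, then $\calG_A$ is exact off $\Delta_A$.
\item $\calF_A$ is exact off $S_A$.
\item $\ch\calG_A=r_A\,\iota_{A*}\Theta_A+\text{terms of higher degree}$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with two remarks. First, replacing every $\calG_B$ with $i\in B$ by a direct sum of $n$ copies multiplies $r_i$ by $n$ and preserves everything else. So we may clear denominators at will.

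Second, suppose that $Z\subset Y_{A,\mu}$. Then $W=W(\mu,Z)$ sweeps out an invariant subvariety of $S_A\cap\Delta_A$. The class $\hbar^j[W]$ is the leading term of the Chern character of $(1-T_{\pl}^{-1})^j\OO_W$. So we can change $\ch\calG_A$ by $\pm\iota_{A*}(\hbar^j[W])$ plus higher terms, by adding a direct summand on which $\delta_A=0$. This preserves (2) and (3).

For $A=\{i\}$, start with a resolution of $\OO_{C_i}$; note that $C_i\subset S_{\{i\}}$. The difference $\Theta_{\{i\}}-[C_i]$ equals $[\alpha^i-[C_i]]_+$. By Proposition~\ref{div} and its proof, it is a combination of classes $\hbar^j[W(\mu,Z)]$ with $Z\subset Y_{\{i\},\mu}$ and $|\mu|>|\mu^i|$. These varieties are disjoint from $C_i^\circ$. So the two remarks give (1), (3) and (4).

Now let $|A|\geq2$, and assume the proposition for proper subsets. Write $A=A'\sqcup A''$ with both parts nonempty. On the open set where the points of $A'$ are distinct from those of $A''$, the inclusion
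\begin{equation}\label{fact}
\calF_{A'}\otimes\calF_{A''}\subset\calF'_A
\end{equation}
is a quasi-isomorphism. Indeed, the quotient is filtered by tensor products having a factor $\calG_B$ with $B$ meeting both parts, and such a factor is exact there by (2). It follows that $\calF'_A$ is exact off $S_A\cup\Delta_A$.

Let $\mathcal E$ be the dual of $\calF'_A$, with differential $\partial$, and let $\mathcal I$ be the ideal of $\Delta_A$. Put
$$
\mathcal N^k=\mathcal I^{n_k}\mathcal E^k+\partial(\mathcal I^{n_{k-1}}\mathcal E^{k-1}),
$$
where the positive integers $n_k$ increase rapidly. On the open set $M_A\setminus S_A$, the cohomology of $\mathcal E$ is killed by a power of $\mathcal I$. By the Artin--Rees lemma, a cocycle in $\mathcal I^{n_k}\mathcal E^k$ then lies in $\partial(\mathcal I^{n_{k-1}}\mathcal E^{k-1})$. So the subcomplex $\mathcal N$ is exact on this open set.

The quotient $\mathcal E/\mathcal N$ is supported on $\Delta_A$. Its derived dual maps to $\calF'_A$, by a morphism which is a quasi-isomorphism off $S_A$. Represent this morphism by a chain map $\delta_A\colon\calG_A[-1]\to\calF'_A$. Then (2) and (3) hold.

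By (2) and Riemann--Roch, $\ch\calG_A=\iota_{A*}\theta$ for some $\theta$ in the completion of $R$. Restrict to $K\times\{0\}^A$, where $\iota_{B*}$ becomes multiplication by $\hbar^{|B|-1}$. We obtain
$$
\hbar^{1-|A|}\ch\calF_A=\theta+r_A\sum_{|\Pi|\geq2}\hbar^{1-|\Pi|}\prod_{B\in\Pi}\Theta_B+\text{terms of degree}>\pi_A+1 .
$$
By (3), the component of the left side at $\mu$ is supported on $Y_{A,\mu}$. Apply $[\;]_+$ and use (\ref{rec}). We see that in each degree up to $\pi_A+1$, the class $\theta-r_A\Theta_A$ is a combination of classes $\hbar^j[W(\mu,Z)]$ with $Z\subset Y_{A,\mu}$.

The two remarks let us remove the lowest nonzero term of this difference while preserving (2) and (3). After finitely many repetitions, (4) holds.
\end{proof}

\section{Recursive formulas for characteristic numbers}\label{s:rec}

Let $D\colon R\to R$ be the push-forward from $K\times\pl$ to $K$. By localization on $\pl$,
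$$
(D\alpha)_\mu(\hbar)=\frac{\alpha_\mu(\hbar)-\alpha_{\bar\mu}(-\hbar)}{\hbar}.
$$

\begin{thm}\label{main}
Let $d\geq2$ and $m\geq3$. Let $\mathsf C_1,\dots,\mathsf C_m$ be general conditions of the forms $\sL_s$, $\sP_a$, $\sF_{a,s}$, of total cost $3d-1$ and with every $s_i\le d$. Define the classes $\Theta_B$ by the recursion \textup{(\ref{rec})}. Then
$$
N_d(\mathsf C_1\cdots\mathsf C_m)=\sum_\Pi\sum_\mu\int_I\frac1{E_\mu}
\prod_{\substack{B\in\Pi\\ B\cap\{1,2,3\}\neq\emptyset}}(\Theta_B)_\mu
\prod_{\substack{B\in\Pi\\ B\cap\{1,2,3\}=\emptyset}}(D\Theta_B)_\mu ,
$$
where $\Pi$ runs over the partitions of $\{1,\dots,m\}$ in which $1$, $2$, $3$ lie in different blocks.
\end{thm}

\begin{proof}
Let $A=\{1,\dots,m\}$, and let $M'\subset M_A$ be the locus $(p_1,p_2,p_3)=(0,1,\infty)$. It has dimension $3d-1+m$. We compute $\int_{M'}\ch\calF_A$ in two ways.

By Theorem~\ref{nobound}, the restriction of $\calF_A$ to $M'$ is exact away from the solutions. Near a solution the points are distinct. So by (\ref{fact}) and Proposition~\ref{cx}, the complex $\calF_A$ is quasi-isomorphic there to the derived tensor product of the sheaves $\OO_{C_i}^{\oplus r_i}$. By Theorem~\ref{trans}, the integral is $r_AN_d(\mathsf C_1\cdots\mathsf C_m)$.

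On the other hand, the leading term of $\ch\calF_A$ is $r_A\sum_\Pi\prod_B\iota_{B*}\Theta_B$, which has degree $3d-1+m$. Push it forward from $M'$ to $K$. A block containing two of $1,2,3$ contributes zero. A block containing exactly one of them contributes $\Theta_B$, and any other block contributes $D\Theta_B$. Finally, integrate over $K$ by localization.
\end{proof}

Together with (\ref{basis}), this is an explicit algorithm. Its only inputs are polynomials in $h$, $\hd$, $\hbar$, indexed by the $(d+1)d(d-1)$ sequences.

We illustrate it for $d=2$, writing $\sP,\sL,\sF$ for $\sP_1,\sL_2,\sF_{1,2}$. Table 6.1 gives the initial classes, with $\hbar$ set equal to $1$. The class $\Theta_\sL$ is obtained from $\Theta_\sP$ by exchanging $h$ with $\hd$, the row $102$ with $021$, and the row $120$ with $201$.

\begin{center}
\begin{tabular}{|c|c|l|l|}\hline
$\mu$ & $n_\mu$ & $\Theta_\sP$ & $\Theta_\sF$\\ \hline
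$012$ & $0$ & $h^2$ & $h^2\hd$\\
$102$ & $2$ & $h^2+\hd$ & $h^2\hd+\hd^2$\\
$021$ & $2$ & $h^2$ & $h^2\hd+h^2$\\
$120$ & $3$ & $h^2+\hd+2$ & $h^2\hd+2h^2+\hd^2+2h$\\
$201$ & $3$ & $h^2+2\hd$ & $h^2\hd+h^2+2\hd^2+2\hd$\\
$210$ & $5$ & $h^2+2\hd+2$ & $h^2\hd+2h\hd+2h+2\hd+2$\\ \hline
\end{tabular}

\smallskip
{\bf Table 6.1} Initial classes for conics.
\end{center}

\medskip
The recursion gives $\Theta_{\sP\sP}=-\Sigma_{120,1}$, $\Theta_{\sF\sP}=-\Sigma_{120,h}$, $\Theta_{\sF\sL}=-\Sigma_{201,\hd}$ and $\Theta_{\sP\sL}=0$. Hence
\begin{align*}
N_2(\sF\sP\sP\sP)&=\int_K\Theta_\sF\Theta_\sP^2\,D\Theta_\sP+\int_K\Theta_{\sF\sP}\Theta_\sP^2+2\int_K\Theta_\sF\Theta_\sP\Theta_{\sP\sP}=2-1+0=1,\\
N_2(\sF\sP\sP\sL)&=\int_K\Theta_\sF\Theta_\sP^2\,D\Theta_\sL+\int_K\Theta_{\sF\sL}\Theta_\sP^2=2+0=2,
\end{align*}
in agreement with \cite[Table 7.1]{EK}.

We close with contact with arbitrary curves. Let $S_2\to I$ be Semple's variety of second-order data \cite{CEK}. It has three $PGL_3$-orbits: an open one, and two sections $Z_0$, $Z_\infty$ representing zero and infinite curvature. Two branches have a \emph{triple contact} if they define the same point of the open orbit.

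Let $\Gamma$ be a reduced plane curve containing no line. Write $c(\Gamma)$ for its degree, $\check c(\Gamma)$ for its class, and $k(\Gamma)$ for the intersection number of its lift with $Z_\infty$. If $\Gamma$ has only nodes and cusps, then $k(\Gamma)$ is the number of cusps.

\begin{cor}\label{triple}
Let $\Gamma_1,\dots,\Gamma_n$ be such curves in general position, and let $\mathsf C_1,\dots,\mathsf C_m$ be general conditions of total cost $3d-1-2n$. The number of marked rational curves of degree $d$ which satisfy these conditions and have a triple contact with each $\Gamma_j$ is
$$
N_d\Big(\mathsf C_1\cdots\mathsf C_m\prod_{j=1}^n\big(c(\Gamma_j)\,\sL_3+(3\check c(\Gamma_j)+k(\Gamma_j))\,\sF_{1,2}\big)\Big),
$$
expanded multilinearly.
\end{cor}

\begin{proof}
We replace one contact at a time, by the argument used for the contact formulas of \cite{CEK}. Omit the contact with $\Gamma=\Gamma_n$. Argue as in Proposition~\ref{count}, applying Kleiman's theorem also on the open orbit of $S_2$. The marked curves satisfying the remaining conditions form a family of dimension at most two. Those with an unmarked singular branch or hyperflex form a family of dimension at most one.

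Compactify the two-dimensional components by stable limits of the lifts to $S_2$, and let $\rho$ be the map from the three-dimensional total space to $S_2$. By Kleiman's theorem on each orbit, the number we want is the degree of $\rho^*[\tilde\Gamma]$, where $\tilde\Gamma$ is the lift of $\Gamma$.

In $A^*(S_2)$ we have $[Z_\infty]-[Z_0]=3(h-\hd)$ and $[Z_0][Z_\infty]=0$. Intersecting with the basis $h,\hd,[Z_\infty]$ of $A^1(S_2)$ shows that
$$
[\tilde\Gamma]=c\,\hd^2[Z_0]+\check c\,h^2[Z_\infty]+(3\check c+k)\,h^2\hd .
$$
The class $h^2\hd$ counts the curves satisfying $\sF_{1,2}$.

Every member of the compactified family is tangent to Semple's focal distribution. So a component of it lying in $Z_0$ lies over a single line, and one lying in $Z_\infty$ lies over a single point. Each member therefore meets $Z_0$ over finitely many lines and $Z_\infty$ over finitely many points. It follows that one-parameter subfamilies contribute neither to $\hd^2[Z_0]$ nor to $h^2[Z_\infty]$.

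On a general member, the singular branches are marked and lie at fixed points, so $h^2[Z_\infty]$ contributes zero. The marked flexes have fixed tangent lines, and the unmarked flexes are simple. So $\hd^2[Z_0]$ counts the curves satisfying $\sL_3$, each once.
\end{proof}

\end{document}
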